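\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[plainpages=false]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\scal}{\mathrm{Scal}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\isd}{\mathrm{ISD}}
\newcommand{\na}{\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\epsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\lap}{\lessapprox}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{A short proof of strong uniqueness for generalized cylindrical singularities in Ricci flow}
\author{Claude}
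\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of two theorems of Fang and Li on Ricci flow singularities modeled on $\R^k\times N$: the Lojasiewicz inequality for the pointed $\WW$-entropy, and the strong uniqueness of the tangent flow, with the same exponents and domains. The proof applies to every closed positive Einstein manifold $N$, so it also recovers a recent theorem of Li. It uses no gauge fixing on the cylinder and no contraction--extension iteration. These are replaced by an identity for eigenfunctions of the drift Laplacian, a formula for the gradient of the Nash entropy, and an average over $\R^k$.
\end{abstract}

\tableofcontents

\section{Introduction}

A finite-time singularity of Ricci flow is studied through its tangent flows, the limits of parabolic rescalings about the singular point. Compactness produces these limits only along subsequences and only up to diffeomorphisms. Strong uniqueness removes both ambiguities.

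Let $(N^m,g_N)$ be closed and connected with $\Ric(g_N)=g_N/2$, and let $n=k+m$. Our model is the generalized cylinder
\[
(\bar M,\bar g,\bar f)=\Big(\R^k\times N,\ g_E+g_N,\ \frac{|x|^2}{4}+\frac m2+\Theta\Big),
\]
where the constant $\Theta$ makes $\dd\bar\nu=(4\pi)^{-n/2}e^{-\bar f}\dd V_{\bar g}$ a probability measure. The rate of convergence depends on $N$ through one exponent. For a metric $g$ on $N$ near $g_N$, let $f_g$ be the minimizer for Perelman's entropy $\mu(g,1)$, and put $\Phi(g)=g/2-\Ric(g)-\na^2f_g$. We fix $\alpha\in(0,1)$ and a number $\beta\in(1,3/2]$ such that
\begin{equation}\label{eq:beta}
|\mu(g,1)-\Theta|\le C\|\Phi(g)\|_{C^\alpha}^{\beta}
\end{equation}
in a $C^\infty$-neighborhood of $g_N$, and we set $\kappa=(\beta-1)/(2-\beta)\in(0,1]$. Such a $\beta$ always exists, by Sun--Wang \cite[Lemma 3.1]{SW15}. If $N$ has an obstruction of order three, Lemma \ref{lem:obs} shows directly that one can take
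\[
\beta=4/3,\qquad \kappa=1/2.
\]

Let $(M^n,g(t))_{t\in[-T,0)}$ be a closed Ricci flow with entropy bounded below by $-Y$ and first singular time $0$. Let $z$ be a point in the time-zero slice of its completion \cite[Section 9]{FL25a}, with potential $f_z$ and pointed entropy $\WW_z$. If $\varphi_t$ denotes the flow of $-\na f_z(t)$, the modified Ricci flow is
\[
g^z(s)=e^s\varphi_{-e^{-s}}^*g(-e^{-s}),\qquad f^z(s)=\varphi_{-e^{-s}}^*f_z(-e^{-s}).
\]
On $\bar M$ we write $[\,\cdot\,]_l=\sum_{j\le l}|\na_{\bar g}^j(\cdot)|_{\bar g}$.

\begin{thm}[Strong uniqueness]\label{thm:main}
Suppose that one tangent flow at $z$ is the shrinking cylinder $\R^k\times N$. Then there is an embedding $\psi:\bar M\to M$ with the following property. For every $l\in\mathbb N$ and every small $\ep>0$ there is $\bar s$ such that, whenever $s\ge j\ge\bar s$,
\[
[\psi^*g^z(s)-\bar g]_l+[\psi^*f^z(s)-\bar f]_l\le e^{\bar f/2}s^{-\kappa+\ep}
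\quad\text{on}\quad\Omega_j:=\{\bar f\le(2\kappa-\ep)\log j\}.
\]
\end{thm}

\begin{thm}[Lojasiewicz inequality]\label{thm:loja}
Under the same hypothesis, for every $\gamma\in(0,\beta/2)$ and all small $\tau>0$,
\[
|\WW_z(\tau)-\Theta|\le\big(\WW_z(\tau/2)-\WW_z(2\tau)\big)^\gamma.
\]
\end{thm}

With $\beta=4/3$, $l=[\ep^{-1}]$ and $\psi_j=\psi|_{\Omega_j}$, these are Theorems 1.1 and 1.2 of Fang--Li \cite{FL26a}; the spectral condition assumed there is not needed. For the round sphere one can take $\beta=3/2$, which gives the exponents of \cite{FL25b}. For arbitrary $N$, Theorem \ref{thm:main} is due to Li \cite{Li26a}. The contribution of this paper is the proof. We do not revisit finite quotients, or the application to rectifiability in \cite[Section 5]{FL26a}.

The earlier proofs descend from the work of Colding--Ilmanen--Minicozzi \cite{CIM15} and Colding--Minicozzi \cite{CM15,CM21}. The proof in \cite{FL26a} expands $\WW$ to fourth order, invokes the rigidity inequalities of Li--Zhang \cite{LZ23} on the cylinder, and runs the contraction--extension iteration of \cite{FL25b}. The proof in \cite{Li26a} combines the analytic reduction of \cite{FL26b} in a divergence-free gauge, an extension--improvement scheme over consecutive time blocks, and a confinement argument for the compact factor. Bamler--Lai \cite{BL26} treat round cylinders by their PDE--ODI principle in a harmonic map heat flow gauge.

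We work in a single time interval, on which the entropy changes by at most $\delta^2$. Ignoring factors $\delta^{-\ep}$, the argument has three steps.
\begin{enumerate}[label=(\arabic*)]
\item The first $k$ positive eigenvalues of the drift Laplacian are within $\delta$ of $1/2$. This follows by integrating the scalar identity \eqref{eq:identity} against the potential. The heat flow of the eigenfunctions is then a map $u$ to $\R^k$ with $\|\na^2u\|_{L^2}^2\le\delta$.
\item The derivative of the pointed Nash entropy along $\na u$ is controlled by $\na^2u$. Hence regularity spreads along $\na u$, and $u$ defines a product chart out to $f=\log(1/\delta)$. One application of pseudolocality enlarges it to $f=\frac32\log(1/\delta)$ at a later time.
\item Averaging the metric and the measure over $\R^k$ changes $\WW$ by at most $\delta^{3/2}$, and gives a pair on $N$ whose shrinker defect is at most $\delta$. Thus \eqref{eq:beta} yields $|\WW-\Theta|\le\delta^\beta$.
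\end{enumerate}

Several ideas here come from earlier work. Splitting by eigenfunctions and quadratic rigidity are due to Colding--Minicozzi \cite{CM21}. Step (1) is a scalar, gauge-independent counterpart of the radial obstruction of Fang--Li \cite{FL26b}, and its sign comes from the same property of Hermite polynomials. Heat flows serve as splitting maps in \cite{Bam20b,FL25a}. Li \cite{Li26b} bounds the same eigenvalues as a consequence of the estimates in \cite{Li26a}; we argue in the opposite order. Step (2) refines Bamler's gradient bound for the Nash entropy \cite[Theorem 5.9]{Bam20a}; see \cite{HY26} for a related bound on its time derivative. Gaining radius by flowing forward goes back to \cite{CIM15,CM15}. Step (3) is a quantitative form of Palais' principle of symmetric criticality \cite{Pal79}, written in the metric--density variables of \cite{FL26b}. The trapezoid rule used in it is applied to a reduced energy in \cite{Li26a}. The final passage to convergence follows \cite{Sim83,CM15,FL25b}.

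Section \ref{sec:pre} lists the general results that we quote and proves four preliminary lemmas. Section \ref{sec:var} contains step (3), and Section \ref{sec:chart} contains steps (1) and (2). The two theorems are proved in Section \ref{sec:loja}.

\section{Preliminaries}\label{sec:pre}

\subsection*{Weighted manifolds}

For a metric $g$ and a function $f$ on an $n$-manifold, put $\dd\nu=(4\pi)^{-n/2}e^{-f}\dd V_g$, $\Delta_f=\Delta-\na_{\na f}$, and
\begin{gather*}
\Phi=\frac g2-\Ric-\na^2f,\qquad w=2\Delta f-|\na f|^2+\scal+f-n,\\
\WW(g,f)=\int w\,\dd\nu=\int\big(\scal+|\na f|^2+f-n\big)\,\dd\nu.
\end{gather*}
With $\Div_f\Phi=\Div\Phi-\Phi(\na f,\cdot)$, the definitions and the contracted Bianchi identity give
\begin{equation}\label{eq:bianchi}
\Delta_ff+f-\frac n2=w+\Tr\Phi,\qquad \dd w=-2\Div_f\Phi.
\end{equation}
Bochner's formula reads
\begin{equation}\label{eq:bochner}
\tfrac12\Delta_f|\na v|^2=|\na^2v|^2+\la\na v,\na\Delta_fv\ra+\tfrac12|\na v|^2-\Phi(\na v,\na v).
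\end{equation}

We write $D_R=\{|x|\le R\}\times N$. A \emph{product pair} on $\bar M$ is a pair $(g_E+g',|x|^2/4+f')$, where $(g',f')$ is a pair on $N$. Its $\Phi$ and $w$ are the pullbacks of those of $(g',f')$, and it has the same mass and the same $\WW$.

\subsection*{The Einstein factor}

By Lichnerowicz's theorem, the first positive eigenvalue of $-\Delta_{g_N}$ exceeds $1/2$. Near $g_N$ in $C^{2,\alpha}$, the minimizer $f_g$ depends analytically on $g$ \cite[Lemma 2.2]{SW15}, and $\Phi(g)$ is the weighted $L^2$-gradient of $\mu(\cdot,1)$. Its linearization $\Phi'$ at $g_N$ is self-adjoint, vanishes on Lie derivatives of $g_N$, and equals $\frac12\Delta+\Rm$ on $\ker\Div$; see \cite[Section 2]{LZ23}. Put $\isd=\ker\Phi'\cap\ker\Div$. Let $\pi$ and $\pi^\perp$ be the $L^2$-projections onto $\isd$ and $(\ker\Phi')^\perp$. On the latter space $\Phi'$ is invertible.

Each $h_1\in\isd$ determines tensors $h_j\in(\ker\Phi')^\perp$, $j\ge2$, homogeneous of degree $j$ in $h_1$, by the requirement that $\pi^\perp$ annihilate the formal series $\Phi(g_N+\sum_jh_j/j!)$. One says that $N$ has an \emph{obstruction of order $\ell$} if, for small $h_1$, the image under $\pi$ of the part of this series of degree at most $\ell$ has norm at least $c\|h_1\|^\ell$. In that case $\hat h=\sum_{j\le\ell}h_j/j!$ satisfies
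\begin{equation}\label{eq:obs}
\|\pi^\perp\Phi(g_N+\hat h)\|_{C^\alpha}\le C\|h_1\|^{\ell+1},\qquad
\|\pi\Phi(g_N+\hat h)\|_{C^\alpha}\ge C^{-1}\|h_1\|^\ell.
\end{equation}
The condition holds trivially when $\isd=0$, as for the round sphere.

\begin{lem}\label{lem:obs}
If $N$ has an obstruction of order $\ell\in\{2,3\}$, then \eqref{eq:beta} holds with $\beta=1+1/\ell$.
\end{lem}

\begin{proof}
By the slice theorem we may assume $g=g_N+h$ with $\Div h=0$. Let $\|\cdot\|$ be the $C^{2,\alpha}$-norm, $X=\|\Phi(g)\|_{C^\alpha}$ and $h_1=\pi h$. Then $h-\hat h\in(\ker\Phi')^\perp$, and
\[
\Phi(g)-\Phi(g_N+\hat h)=\Phi'(h-\hat h)+O(\|h\|\,\|h-\hat h\|).
\]
Applying $\pi^\perp$ and $\pi$ and using \eqref{eq:obs}, we get $\|h-\hat h\|\le C(X+\|h_1\|^{\ell+1})$ and $\|h_1\|^\ell\le C(X+\|h-\hat h\|)$. Hence $\|h\|\le CX^{1/\ell}$, as in \cite{LZ23}, and $\|h-h_1\|\le CX^{2/\ell}$.

Now expand $e(t):=\mu(g_N+th,1)-\Theta=e_2t^2+e_3t^3+O(\|h\|^4)$ in $C^1([0,1])$. Then
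\[
3e(1)=e'(1)+e_2+O(\|h\|^4).
\]
Here $|e'(1)|\le CX\|h\|$, and $|e_2|\le C\|h-h_1\|^2$ because $\Phi'h_1=0$. So $|e(1)|\le C(X^{1+1/\ell}+X^{4/\ell})\le CX^{1+1/\ell}$.
\end{proof}

\begin{lem}\label{lem:compact}
If a pair $(g,f)$ on $N$ is $C^\infty$-close to $(g_N,m/2+\Theta)$, then
\[
|\WW(g,f)-\Theta|\le C\|\Phi(g,f)\|_{C^1}^\beta+C|\nu(N)-1|.
\]
\end{lem}

\begin{proof}
Adding a constant to $f$, we may assume $\nu(N)=1$. Put $X=\|\Phi(g,f)\|_{C^1}$ and $\phi=f-f_g$. Then
\[
2\Delta\phi-\la\na(f+f_g),\na\phi\ra+\phi=w(g,f)-w(g,f_g).
\]
Since $w(g,f_g)$ is constant, \eqref{eq:bianchi} shows that the right side is within $CX$ of a constant in $C^1$. The operator on the left fixes constants and is close to the invertible operator $2\Delta_{g_N}+1$. Also $\phi$ vanishes somewhere, as both measures have mass one. Hence $\|\phi\|_{C^{2,\alpha}}\le CX$. It follows that $\|\Phi(g)\|_{C^\alpha}\le CX$. Since $f_g$ is a constrained critical point, it also follows that $|\WW(g,f)-\mu(g,1)|\le CX^2$. Now apply \eqref{eq:beta}.
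\end{proof}

\subsection*{General results on closed Ricci flows}

Write $\dd\nu_{p,t;s}=K(p,t;\cdot,s)\,\dd V_{g(s)}$ for the conjugate heat kernel measures. The pointed Nash entropy is
\[
\NN_{p,t}(r^2)=-\int\log K(p,t;\cdot,t-r^2)\,\dd\nu_{p,t;t-r^2}-\frac n2\log(4\pi r^2)-\frac n2.
\]
A \emph{based flow} is a closed connected Ricci flow $(M^n,g(t))_{t\in[-10,0)}$ whose pointed Nash entropies are at least $-Y$, together with measures
\[
\dd\nu_t=(4\pi\tau)^{-n/2}e^{-f}\dd V_{g(t)},\qquad\tau=-t,
\]
that are a smooth limit of measures $\nu_{p_j,t_j;t}$ with $t_j\nearrow0$. The rescalings about the point $z$ in the introduction are based flows. We put $\Phi=g/2-\tau(\Ric+\na^2f)$ and $\WW(\tau)=\WW(g(-\tau)/\tau,f(-\tau))$. Norms $[\,\cdot\,]_l$ on $M$ refer to $g(t)$. The model flow is $\bar g(t)=g_E+\tau g_N$ with $\bar f(t)=|x|^2/(4\tau)+m/2+\Theta$.

For $r\le1/10$, a point $(p,t)$ is \emph{$r$-regular} if $|\Rm|\le r^{-2}$ on $B_t(p,r)\times[t-r^2,t+r^2]$. By noncollapsing and Shi's estimates, interior parabolic estimates hold near such a point with uniform constants.

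We use the following results for $t\in[-4,-1/2]$, where $\scal\ge-n$ by the maximum principle. None of them concerns cylinders. The constants depend on $n$ and $Y$.

\begin{enumerate}[label=(\Alph*)]
\item \cite[Sections 3 and 9]{Per02}. One has $\frac{\dd}{\dd t}\WW(-t)=\frac2\tau\int|\Phi|^2\dd\nu_t$ and
\[
\tau(2\Delta f-|\na f|^2+\scal)+f-n\le0.
\]
By the conjugate heat equation, the inequality implies $2\tau\,\partial_tf\ge f-\tau\,\scal$.

\item \cite{HN14}. For smooth $\phi$ one has $\Var_{\nu_t}(\phi)\le2\tau\int|\na\phi|^2\dd\nu_t$. If $\int\phi^2\dd\nu_t=1$, then $\int\phi^2\log\phi^2\,\dd\nu_t\le4\tau\int|\na\phi|^2\dd\nu_t$.

\item \cite[Theorem 7.2]{Bam20a}, \cite[Proposition 6.2]{Bam20b}. There are points $c_t\in M$ and a constant $\theta>0$ such that
\[
f\ge\frac{d_t^2(c_t,\cdot)}{9\tau}-C,\qquad
\int_{-4}^{-1/2}\!\!\int\big(1+|\Ric|^2+|\na^2f|^2+|\na f|^4\big)e^{\theta f}\dd\nu_t\,\dd t\le C.
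\]

\item \cite[Proposition 5.13 and Section 10]{Bam20a}. One has
\[
\int\big(|\na\log K(p,t;\cdot,t-r^2)|^2+\scal\big)\,\dd\nu_{p,t;t-r^2}\le\frac n{2r^2}.
\]
There is $\ep_n>0$ such that $(p,t)$ is $\ep_nr$-regular whenever $\NN_{p,t}(r^2)\ge-\ep_n$. Conversely, if $(p,t)$ is $r_0$-regular, then $\NN_{p,t}(r^2)\ge-\ep_n/2$ for all $r\le r_1(n,Y,r_0)$.

\item \cite[Theorem 10]{EKNT08}, applied with the bound $e^{-f}\le C$ from (C). At an $r$-regular point, $|\na f|\le C(r)(f+C)$.

\item \cite[Theorem 10.3]{Per02}, \cite{Lu10}. If $|\Rm|\le r^{-2}$ on $B_t(p,r)$ at time $t$, and this ball has volume at least $vr^n$, then $|\Rm|\le(\ep r)^{-2}$ on $B_t(p,\ep r)\times[t,t+(\ep r)^2]$, where $\ep=\ep(n,v)>0$.
\end{enumerate}

\subsection*{Almost cylindrical flows}

\begin{lem}\label{lem:stable}
Consider a sequence of based flows, a time $t_*\in[-3,-1]$, and embeddings $\psi_i:D_{R_i}\to M_i$ with $R_i\to\infty$. Suppose that $[\psi_i^*g_i(t_*)-\bar g(t_*)]_l\to0$ uniformly on $D_{R_i}$ for every $l$.
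\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $R_i-R_i'\to\infty$, then $[\psi_i^*g_i(t)-\bar g(t)]_l\to0$ uniformly on $D_{R_i'}\times[t_*,-1/2]$ for every $l$.
\item If also $\psi_i^*f_i(t_*)\to\bar f(t_*)$ locally, then $\psi_i^*f_i(t)\to\bar f(t)$ in $C^\infty_{\rm loc}(\bar M\times[t_*,-1/2))$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) After translations in $\R^k$, it suffices to prove convergence on compact sets. By (F), the curvature on any compact set is at most $C$ on $[t_*,t_*+C^{-1}]$ for large $i$, where $C=C(n,N)$. By Shi's estimates, a subsequence converges smoothly to a complete flow of bounded curvature starting at $\bar g(t_*)$. Such a flow is unique \cite{CZ06}, so it is $\bar g(t)$. Finitely many repetitions reach $t=-1/2$.

(ii) The densities of $\nu_t$ are bounded by (C). So they subconverge smoothly to a bounded solution of the conjugate heat equation on the model, which agrees with the model density at $t_*$. The heat operator of the model is injective on bounded functions, as one sees by Fourier transform in $x$ and eigenfunction expansion on $N$. Hence the two solutions coincide.
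\end{proof}

Until the end of Section \ref{sec:chart} we consider a sequence of based flows with
\begin{equation}\label{eq:pinch}
\WW(3/4)-\WW(3)\le\delta^2,\qquad0<\delta=\delta_i\to0,\qquad L:=\log(1/\delta).
\end{equation}
The index $i$ is large and is usually omitted. We write $a\lap b$ if, for every $\ep>0$, one has $a\le\delta^{-\ep}b$ for all large $i$, uniformly over the points under consideration. A quantity whose absolute value is $\lap b$ is denoted by $O^*(b)$. For instance, powers of $L$ and factors $e^{o(L)}$ are $O^*(1)$. Estimates involving $[\,\cdot\,]_l$ are asserted for each fixed $l$.

\begin{lem}\label{lem:pointwise}
Assume \eqref{eq:pinch} and fix $r_0>0$. At all $r_0$-regular points $(p,t)$ with $t\in[-2.9,-1]$ and $f(p,t)\le2L$,
\[
[f]_l\lap1,\qquad[\Phi]_l\lap\delta e^{f/2}.
\]
Suppose in addition that $u$ solves the heat equation on $M\times[-2.8,0)$ and satisfies
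\begin{equation}\label{eq:u}
|u|\lap1,\qquad\int_{-2.8}^{-1/2}\!\!\int|\na^2u|^2\,\dd\nu_t\,\dd t\lap\delta.
\end{equation}
Then $[\na^2u]_l\lap\delta^{1/2}e^{f/2}$ at all such points with $t\ge-5/2$.
\end{lem}

\begin{proof}
By (A), $f(p,t')\ge f(p,t)-C$ for $t\le t'\le t+r_0^2$. By (E), $\log(f+C)$ is uniformly Lipschitz in space near $(p,t)$. Hence $e^{-f}\le Ce^{-f(p,t)}$ on $B_t(p,L^{-1})\times[t,t+L^{-2}]$. Interior estimates for the conjugate heat equation now bound each space-time derivative of $f$ at $(p,t)$ by a power of $L$. In particular, $|\na f|^2+|\partial_tf|\le CL^2$.

The same bounds hold at all nearby points where $f\le3L$. Therefore $|f-f(p,t)|\le1$ on a two-sided parabolic ball of radius $(CL)^{-1}$ about $(p,t)$. On this ball all derivatives of $\Phi$ are $O^*(1)$. By (A) and \eqref{eq:pinch}, its unweighted $L^2$-norm there is at most $C\delta e^{f(p,t)/2}$. Interpolation between $L^2$ and $C^j$, with $j$ arbitrarily large, gives the bound for $\Phi$. The same argument applies to $\na^2u$, whose derivatives are $O^*(1)$ by interior estimates.
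\end{proof}

\section{Variations of the \texorpdfstring{$\WW$}{W}-functional near product pairs}\label{sec:var}

This section bounds the entropy, assuming that the slice $t=-1$ is close to some product pair. No rate is assumed for the distance from that pair to the model.

\begin{prop}\label{prop:var}
Assume \eqref{eq:pinch} and fix $c\in(0,1/20)$. Put $\omega=\delta^{1/2}e^{|x|^2/12}$ and $R^2=(6-12c)L$, so that $\omega=\delta^c$ on $\partial D_R$. Let $(g_*,f_*)$ be product pairs converging smoothly to $(\bar g,\bar f)$, and let $\Psi:D_R\to M$ be embeddings such that, at $t=-1$,
\begin{equation}\label{eq:chart}
[\Psi^*g-g_*]_l+[\Psi^*f-f_*]_l\lap\omega,\qquad[\Psi^*\Phi]_l\lap\omega^2.
\end{equation}
Then $|\WW(1)-\Theta|\lap\delta^{(1-2c)\beta}$.
\end{prop}

\begin{proof}
Put $\eta=\delta^{1/2-c}$ and $\varpi=\min\{1,\eta e^{|x|^2/12}\}$. Then $\omega=\delta^c\varpi$ on $D_R$, and $1\lap\varpi$ outside $D_{R-1}$. Gaussian integration gives
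\begin{equation}\label{eq:moments}
\int(1+|x|^2)\,\varpi^j\,\dd\bar\nu\lap\eta^j,\qquad j=2,3.
\end{equation}

We describe a pair on $\bar M$ by $P=(g,q)$, where $q=\dd\nu/\dd\bar\nu$. Thus $f=\bar f-\log q+\log(\dd V_g/\dd V_{\bar g})$. For variations with bounded derivatives, Perelman's first variation formula is
\begin{equation}\label{eq:first}
\dd\WW_P(h,\dot q)=\int\big(q\la\Phi,h\ra_g+(w-1)\dot q\big)\,\dd\bar\nu.
\end{equation}
The integrand $(\scal+|\na f|^2+f-n)q$ is a polynomial of degree two in $x$, whose coefficients are smooth functions of the $2$-jet of $P$. Hence, for $P$ uniformly $C^2$-close to $(\bar g,1)$,
\begin{equation}\label{eq:third}
|\dd^3\WW_P(Q_1,Q_2,Q_3)|\le C\int(1+|x|^2)[Q_1]_2[Q_2]_2[Q_3]_2\,\dd\bar\nu.
\end{equation}

\emph{Step 1: cutting off.} Let $\chi(x)$ be a cutoff function with bounded derivatives, equal to $1$ on $D_{R-1}$ and supported in the interior of $D_R$. Let $P_*$ and $P_M$ describe $(g_*,f_*)$ and $\Psi^*(g,f)$, and put $P=P_*+\chi(P_M-P_*)$. Then $[P-P_*]_l=o(\varpi)$ uniformly on $\bar M$. Moreover, for some constant $w_0$,
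\begin{equation}\label{eq:defect}
|\Phi(P)|+|w(P)-w_0|\lap\varpi^2\quad\text{on }\bar M.
\end{equation}
On $D_{R-1}$ this follows from \eqref{eq:chart} by integrating $\dd w=-2\Div_f\Phi$ from a point of $\{0\}\times N$. Outside $D_{R-1}$ the left side is at most $CR^2$.

Regard $\chi$ as a function on $M$. By (B) and \eqref{eq:moments},
\[
\nu_{-1}(\chi=0)\,\nu_{-1}(\chi=1)\le\Var(\chi)\le2\int|\na\chi|^2\dd\nu_{-1}\lap\eta^3.
\]
So $\nu_{-1}(M\setminus\Psi(D_{R-1}))\lap\eta^3$, and $P$ has mass $1+O^*(\eta^3)$. Now consider the two integrands $w$ and $\scal+|\na f|^2+f-n$ on $M$. Each has integral $\WW(1)$ over $M$, and integral $\WW(P)+O^*(\eta^3)$ over $\Psi(D_{R-1})$. The first is nonpositive by (A), and the second is bounded below by (C). Therefore
\begin{equation}\label{eq:cut}
|\WW(1)-\WW(P)|\lap\eta^3.
\end{equation}

\emph{Step 2: averaging.} For a variation $Q$, let
\[
\Pi Q=(4\pi)^{-k/2}\int_{\R^k}Q|_{\{x\}\times N}\,e^{-|x|^2/4}\,\dd x,
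\]
where the tensor component is restricted to $TN$. This is a variation on $N$, which we pull back to $\bar M$. Put $P_0=P_*+\Pi(P-P_*)$ and $Q=P-P_0$. Then $P_0$ is a product pair, it has the same mass as $P$, and it converges smoothly to the model. Also $\Pi Q=0$ and $[Q]_l=o(\varpi)$.

At any product pair $P'$, the quantities $q$, $\Phi$ and $w$ are pulled back from $N$. So \eqref{eq:first} gives $\dd\WW_{P'}(Q)=\dd\WW_{P'}(\Pi Q)=0$. Differentiating this in $P'$, we obtain
\begin{equation}\label{eq:palais}
\dd\WW_{P_0}(Q)=0,\qquad\dd^2\WW_{P_0}(Q,Z)=0
\end{equation}
for every variation $Z$ pulled back from $N$.

The density component of $Q$ has integral zero. So \eqref{eq:first}, \eqref{eq:defect} and \eqref{eq:moments} give $|\dd\WW_P(Q)|\lap\eta^3$. By the trapezoid rule and \eqref{eq:third},
\begin{equation}\label{eq:trap}
\WW(P)-\WW(P_0)=\tfrac12\big(\dd\WW_{P_0}(Q)+\dd\WW_P(Q)\big)+O^*(\eta^3)=O^*(\eta^3).
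\end{equation}

Next take $Z=(\Phi_0,0)$, where $\Phi_0=\Phi(P_0)$. Expand $\dd\WW_{P_0+tQ}(Z)$ in $t$. The linear term vanishes by \eqref{eq:palais}, so \eqref{eq:moments}--\eqref{eq:defect} give
\[
C^{-1}\|\Phi_0\|_{L^2(N)}^2\le\dd\WW_{P_0}(Z)=\dd\WW_P(Z)+O^*(\eta^2\|\Phi_0\|_{C^2})\lap\eta^2\|\Phi_0\|_{C^2}.
\]
Since $\Phi_0$ is bounded in every $C^j(N)$, we have $\|\Phi_0\|_{C^2}\le C_\ep\|\Phi_0\|_{L^2}^{1-\ep}$ for every $\ep>0$. Hence $\|\Phi_0\|_{C^2}\lap\eta^2$, and Lemma \ref{lem:compact} gives $|\WW(P_0)-\Theta|\lap\eta^{2\beta}+\eta^3$. As $2\beta\le3$, the proposition follows from \eqref{eq:cut} and \eqref{eq:trap}.
\end{proof}

\section{Heat coordinates and product charts near generalized cylinders}\label{sec:chart}

We now construct the embeddings required in Proposition \ref{prop:var}. In addition to \eqref{eq:pinch}, we assume in this section that there are embeddings $\psi_i$ of exhausting domains of $\bar M$ into $M_i$ such that
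\begin{equation}\label{eq:conv}
\psi_i^*\big(g_i(-3),f_i(-3)\big)\to\big(\bar g(-3),\bar f(-3)\big)\quad\text{in }C^\infty_{\rm loc}(\bar M).
\end{equation}
By Lemma \ref{lem:stable}, the convergence persists for $t\in[-3,-1/2)$. We also assume $k\ge1$. For $k=0$, Lemma \ref{lem:pointwise} shows that $\Psi=\psi_i$ already has the properties in Proposition \ref{prop:late}.

\subsection*{The eigenvalue estimate}

\begin{prop}\label{prop:heat}
After passing to a subsequence and rotating $\R^k$, there is a solution $u=(u_1,\dots,u_k)$ of the heat equation that satisfies \eqref{eq:u}, and such that $\psi_i^*u(\cdot,t)\to x$ in $C^\infty_{\rm loc}(\bar M)$ for $t\in[-5/2,-1]$.
\end{prop}

\begin{proof}
\emph{Step 1: a good time.} Choose $t_0\in[-2.9,-2.8]$ at which $\int|\Phi|^2\dd\nu_{t_0}\le C\delta^2$ and the inner integral in (C) is at most $C$. In Steps 1--3 we work on $(M,g(t_0)/|t_0|,f(t_0))$, and $\|\cdot\|_p$ is the $L^p(\nu)$-norm. These weighted manifolds converge to $(\bar M,\bar g,\bar f)$, and no mass is lost in the limit. So we may pass to the limit in integrals of locally convergent functions that are bounded in some $L^p$ with $p>1$.

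Put $F=f-n/2-\Theta$. It converges to $\bar F=|x|^2/4-k/2$, and $\Delta_{\bar f}\bar F=-\bar F$. By (C), $F\ge0$ outside the image of a fixed compact subset of $\bar M$, and
\begin{equation}\label{eq:F}
\|F\|_4+\|\Delta_fF\|_2\le C,\qquad\|F\Phi\|_2\lap\delta.
\end{equation}
For the last bound, treat the sets $\{f\le L^2\}$ and $\{f>L^2\}$ separately.

\emph{Step 2: bounded almost eigenfunctions.} Let $\lambda_1\le\dots\le\lambda_k$ be the first positive eigenvalues of $-\Delta_f$, with orthogonal eigenfunctions $\hat v_a$ normalized by $\|\hat v_a\|_2^2=2$. By (B), $\lambda_a\ge1/2$. Using cutoffs of $x_1,\dots,x_k$ as test functions, we see that $\lambda_a\to1/2$. By (B) and Gross' theorem \cite{Gro75}, $e^{t\Delta_f}$ is a contraction from $L^2$ to $L^p$ for $p=1+e^t$. Hence
\[
\|\hat v_a\|_p\le\sqrt2\,p^{\lambda_a}\qquad(p\ge2).
\]
So the $\hat v_a$ subconverge smoothly to orthogonal eigenfunctions on $\bar M$ with eigenvalue $1/2$ and the same norms. These are linear functions of $x$, by Lichnerowicz's theorem. After a rotation, $\hat v_a\to x_a$.

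Fix $a$, drop it from the notation, and put $\sigma=\lambda-1/2\ge0$. Let $\hat v^L$ be the truncation of $\hat v$ at heights $\pm L$. Taking $p=L$ gives
\[
\|\hat v-\hat v^L\|_2^2\le L^{2-p}\|\hat v\|_p^p\le L^2(\sqrt2L^{\lambda-1})^L\le\delta^2.
\]
Put $v=e^{\lambda+\Delta_f}\hat v^L$, $\xi=(\Delta_f+\lambda)v$ and $H=\na^2v$. Then
\begin{equation}\label{eq:v}
|v|\le3L,\qquad\|v\|_p\le C_p,\qquad\|\Delta_f^j(v-\hat v)\|_2+\|\Delta_f^j\xi\|_2\le C_j\delta\quad(j\ge0).
\end{equation}
Integration by parts in $\int|\na v|^4\dd\nu$ gives $\|\na v\|_4^2\le\|v\|_\infty(\|\Delta_fv\|_2+2\|H\|_2)$. Integration of \eqref{eq:bochner} gives $\|H\|_2^2\le C\sigma+C\delta(1+\|\na v\|_4^2)$. Together,
\begin{equation}\label{eq:H}
\|\na v\|_4^2\le CL,\qquad\|H\|_2^2\le C\sigma+CL\delta.
\end{equation}

\emph{Step 3: $\sigma\lap\delta$.} We have $(\Delta_f+1)v^2=2|\na v|^2-2\sigma v^2+2v\xi$. Apply $\Delta_f$, use \eqref{eq:bochner}, and eliminate $|\na v|^2$ by the same formula. The result is
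\begin{equation}\label{eq:identity}
|H|^2-\sigma(\Delta_f+\lambda)v^2=\tfrac14(\Delta_f+1)\Delta_fv^2+\Phi(\na v,\na v)-\mathcal E,
\end{equation}
where $\mathcal E=\la\na v,\na\xi\ra+\sigma v\xi+\frac12\Delta_f(v\xi)$. We integrate \eqref{eq:identity} against $F$. By \eqref{eq:bianchi},
\[
\int F(\Delta_f+1)\Delta_fv^2\,\dd\nu=\int(w+\Tr\Phi)\Delta_fv^2\,\dd\nu
=\int\big(\Tr\Phi\,\Delta_fv^2-2\la\Phi,\na^2v^2\ra\big)\dd\nu.
\]
By \eqref{eq:F}--\eqref{eq:H}, this integral is $O^*(\delta)$, and so are the integrals of $F\Phi(\na v,\na v)$ and $F\mathcal E$. On the left side of \eqref{eq:identity}, the coefficient of $\sigma$ integrates to
\[
-\int v^2(\Delta_f+\lambda)F\,\dd\nu\longrightarrow\frac12\int x_a^2\bar F\,\dd\bar\nu=1.
\]
We conclude that
\begin{equation}\label{eq:virial}
\int F|H|^2\dd\nu+(1+o(1))\,\sigma=O^*(\delta).
\end{equation}

Suppose that $\sigma\ge\delta^{1-\ep}$ along a subsequence, for some $\ep>0$. Commuting derivatives in $\Delta_fv=-\lambda v+\xi$ gives
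\[
(\Delta_f+2\Rm)H=(1-\lambda)H+\na^2\xi+\Phi*H+\na\Phi*\na v.
\]
On compact sets, $\xi$ and $\Phi$ are $O^*(\delta)$ with all derivatives, by \eqref{eq:v} and Lemma \ref{lem:pointwise}. By \eqref{eq:H}, $H/\sqrt\sigma$ is bounded in $L^2$. So it subconverges locally smoothly to a tensor $\bar H\in L^2(\bar\nu)$, possibly zero, with $(\Delta_{\bar f}+2\Rm)\bar H=\bar H/2$.

Expand $\bar H=\sum_j\phi_j(x)T_j$, where the $T_j$ are orthonormal eigensections of $\Delta_N+2\Rm$ on the bundle $S^2(\R^k\oplus T^*N)$ over $N$. Each nonzero $\phi_j$ is an $L^2$-eigenfunction of the Ornstein--Uhlenbeck operator, hence a Hermite polynomial of some degree $d_j$. It is orthogonal to $x\cdot\na\phi_j-d_j\phi_j$, which has lower degree. Integrating by parts,
\[
\int\bar F|\bar H|^2\dd\bar\nu=\sum_j\int\phi_j\,(x\cdot\na\phi_j)\,\dd\bar\nu=\sum_jd_j\int\phi_j^2\,\dd\bar\nu\ge0.
\]
Since $F\ge0$ outside a fixed compact set, Fatou's lemma gives $\liminf\sigma^{-1}\int F|H|^2\dd\nu\ge0$. Dividing \eqref{eq:virial} by $\sigma$ now gives $1\le0$. This contradiction proves $\sigma\lap\delta$.

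\emph{Step 4: the heat flow.} Let $u_a$ solve the heat equation along $g(t)$ with $u_a(\cdot,t_0)=|t_0|^{1/2}v_a$. Then $|u_a|\le CL$. The Poincar\'e deficit
\[
J(t)=2\tau\int|\na u_a|^2\dd\nu_t-\Var_{\nu_t}(u_a)
\]
is nonnegative by (B), and $J(t_0)\le C(\sigma+\delta)\lap\delta$. Since $(\partial_t-\Delta)|\na u_a|^2=-2|\na^2u_a|^2$, we have $J'=-4\tau\int|\na^2u_a|^2\dd\nu_t$. This proves \eqref{eq:u}. In particular $\partial_tu=\Delta u\to0$ in $L^2_{\rm loc}$ from time $t_0$ on, so $\psi_i^*u(\cdot,t)\to x$ in $L^2_{\rm loc}$. Interior estimates make the convergence smooth.
\end{proof}

\subsection*{Product charts}

We use $u$ to build charts at two times. Fix $c\in(0,1/20)$, let $(t,b)$ be $(-5/2,20)$ or $(-1,12)$, and put
\[
\omega=\delta^{1/2}e^{|x|^2/b},\qquad R^2=b\,(\tfrac12-c)L.
\]
Thus $\omega\le\delta^c$ on $D_R$. For $t=-1$ this agrees with the notation of Proposition \ref{prop:var}.

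Let $p_0$ minimize $f(\cdot,t)$ over $\psi_i(D_1)$. Then $\dd f(p_0)=0$ and $u(p_0,t)\to0$. Compose $u(\cdot,t)$ with an affine map, converging to the identity, to obtain $U:M\to\R^k$ such that $U(p_0)=0$ and $G_{ab}=\la\na U_a,\na U_b\ra$ is the identity matrix at $p_0$. The fiber $\Sigma=\{U=0\}\cap\psi_i(D_1)$ is a graph that converges smoothly to $\{0\}\times N$. We identify it with $N$ and put
\[
g_*=g_E+g|_\Sigma,\qquad f_*=\frac{|x|^2}{4\tau}+f|_\Sigma.
\]
Then $g_*-\bar g(t)$ and $f_*-\bar f(t)$ tend to zero uniformly with all derivatives.

Where $G$ is invertible, let $X_a=G^{ab}\na U_b$, with summation over repeated indices. Define $\Psi(x,y)$ by following the flow of $x_aX_a$ from $y\in\Sigma$ for unit time. Then $U\circ\Psi=x$, and $y$ is recovered by flowing back. So $\Psi$ is an embedding of any $D_\rho$ on which it is defined. Moreover, $\psi_i^{-1}\circ\Psi\to\mathrm{id}$ smoothly on compact sets.

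Let $\Omega\supset\psi_i(D_2)$ be a closed set whose points are $r_0$-regular at time $t$, with $r_0$ independent of $i$. Let $\rho\in[1,R]$ be the largest radius such that $\Psi$ is defined on $D_\rho$ and satisfies there
\begin{equation}\label{eq:adm}
\Psi(D_\rho)\subset\Omega,\qquad\tfrac12g_*\le\Psi^*g\le2g_*,\qquad|\Psi^*f-f_*|\le1.
\end{equation}
A largest radius exists because \eqref{eq:adm} keeps the flow lines in the compact set $\{G\ge1/2\}$.

\begin{lem}\label{lem:chart}
Suppose that $[\na^2u]_l\circ\Psi\lap\omega$ on $D_\rho$. Then \eqref{eq:chart} holds on $D_\rho$ at time $t$. Moreover, either $\rho=R$ or $\Psi(D_\rho)$ meets $\partial\Omega$.
\end{lem}

\begin{proof}
We suppress $\Psi$. Any point $(x,y)$ is joined to $p_0$ by a path of length at most $CR$ in $D_{|x|}$, and $\omega$ increases with $|x|$. Integrating $\dd G$ along this path, we see that $G-I$ and $\na X_a$ are $O^*(\omega)$, together with all their $g$-covariant derivatives. The same then holds for the Lie derivatives $\mathcal L_{X_a}g^\top$, where $g^\top=g-G^{ab}\dd U_a\dd U_b$.

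The radial field $x_a\partial_a$ equals $x_aX_a$, and $g^\top(X_a,\cdot)=0$. So the radial Lie derivative of $g^\top$ is $x_a\mathcal L_{X_a}g^\top$. With $S_r(x,y)=(rx,y)$, integration in $r$ gives
\begin{equation}\label{eq:radial}
g-g_*=(G^{-1}-I)_{ab}\,\dd x_a\dd x_b+x_a\int_0^1S_r^*(\mathcal L_{X_a}g^\top)\,\dd r.
\end{equation}
Hence $[g-g_*]_0\lap\omega$. Let $\Lambda_l=\sup_{D_\rho}[g-g_*]_l$. If $\Lambda_{l-1}$ is bounded, then the norm $[\,\cdot\,]_l$ of $\bar g$ is at most $C(1+\Lambda_l)$ times that of $g$. So \eqref{eq:radial} gives $[g-g_*]_l\lap(1+\Lambda_l)\omega$. Since $\omega\le\delta^c$, it follows that $\Lambda_l\to0$. By induction, $[g-g_*]_l\lap\omega$ for all $l$.

By \eqref{eq:adm}, $f\le2L$ on $D_\rho$. Lemma \ref{lem:pointwise} gives $[f]_l\lap1$ and $[\Phi]_l\lap\delta e^{|x|^2/(8\tau)}\le\omega^2$, because $b\le16\tau$. Now replace $g$ by $g_*$ in the definition of $\Phi$, and insert the $g_*$-parallel field $\partial_a$. We obtain
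\[
[\dd\,\partial_a(f-f_*)]_l\lap\omega.
\]
Since $\partial_a(f-f_*)$ vanishes at $p_0$ and $f-f_*$ vanishes on $\Sigma$, two integrations give $[f-f_*]_l\lap\omega$. This proves \eqref{eq:chart}. In particular the inequalities in \eqref{eq:adm} are strict, and the last assertion follows from the maximality of $\rho$.
\end{proof}

\subsection*{Propagation of regularity}

The next lemma is what prevents the first chart from reaching $\partial\Omega$.

\begin{lem}\label{lem:nash}
Let $s=t-r^2$ and $\NN(p)=\NN_{p,t}(r^2)$, and let $u$ solve the heat equation on $M\times[s,t]$. Then $|\na\NN|\le C/r$, and at $(p,t)$,
\[
\la\na\NN,\na u\ra^2\le C\int|\na^2u|^2\dd\nu_{p,t;s}+\frac C{r^2}\int_s^t\!\!\int|\na^2u|^2\dd\nu_{p,t;t'}\,\dd t'.
\]
\end{lem}

\begin{proof}
Fix $p$, and let $\phi$ solve the heat equation with $\phi(\cdot,s)=-\log K(p,t;\cdot,s)$. Since $K$ has mass one,
\[
\na\NN(p)=-\int\na_pK\,\log K\,\dd V_{g(s)}=\na\phi(p,t).
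\]
Integrating $(\partial_t-\Delta)\la\na\phi,\na u\ra=-2\la\na^2\phi,\na^2u\ra$ against the kernel, we get
\[
\la\na\NN,\na u\ra(p,t)=\int\la\na\phi,\na u\ra\,\dd\nu_{p,t;s}-2\int_s^t\!\!\int\la\na^2\phi,\na^2u\ra\,\dd\nu_{p,t;t'}\,\dd t'.
\]
For $u=\phi$, this formula and (D) give $|\na\NN|^2+2\iint|\na^2\phi|^2\le C/r^2$. For general $u$, the first term on the right equals $\int\Delta u\,\dd\nu_{p,t;s}$, by integration by parts. Now apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{prop}\label{prop:early}
Let $\Psi_1$ be the chart at $t=-5/2$. There are $r_0>0$ and radii $R_1$ with $R_1^2=(10-o(1))L$ such that $\Psi_1$ is defined on $D_{R_1}$, its image consists of $r_0$-regular points, and
\[
\sup_{D_{R_1}}\big([\Psi_1^*g(t)-\bar g(t)]_l+[\Psi_1^*f(t)-\bar f(t)]_l\big)\to0\quad\text{for every }l.
\]
\end{prop}

\begin{proof}
By (D), there is a fixed small $r_1$ such that $\NN_{p,t}(r^2)\ge-\ep_n/2$ for $p\in\psi_i(D_2)$ and $r\le r_1$. By \eqref{eq:u}, we can choose $r\in[r_1/2,r_1]$ with $\int|\na^2u|^2\dd\nu_{t-r^2}\lap\delta$. Put $\NN(p)=\NN_{p,t}(r^2)$ and $\Omega=\{\NN\ge-\ep_n\}$. By (D), the points of $\Omega$ are $r_0$-regular with $r_0=\ep_nr_1/2$. On $D_\rho$ we have $f\le|x|^2/10+C$. So Lemma \ref{lem:pointwise} verifies the hypothesis of Lemma \ref{lem:chart}.

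Integrate the estimate of Lemma \ref{lem:nash} over $p$, using $\int\nu_{p,t;t'}\,\dd\nu_t(p)=\nu_{t'}$. This gives
\[
\int\la\na\NN,\na U_a\ra^2\dd\nu_t\lap\delta.
\]
On $D_\rho$ we have $e^f\le C\delta^{2c-1}$, $|\partial_a-\na U_a|\lap\delta^c$ and $|\na\NN|\le C$. Hence $\int_{D_\rho}|\partial_a\NN|^2\dd V_{\bar g}\lap\delta^{2c}$. By the Poincar\'e inequality on the Euclidean ball, the difference between $\NN$ and its average in $x$ tends to zero in the unweighted space $L^2(D_\rho)$. This difference is uniformly Lipschitz, so it tends to zero uniformly. Therefore
\[
\NN(x,y)=\NN(0,y)+o(1)>-\ep_n\quad\text{on }D_\rho.
\]
Thus $\Psi_1(D_\rho)$ misses $\partial\Omega$, and Lemma \ref{lem:chart} gives $\rho^2=(10-20c)L$. Neither $\Psi_1$ nor $\Omega$ depends on $c$, so we may let $c\to0$ slowly along the sequence.
\end{proof}

\begin{prop}\label{prop:late}
The chart $\Psi$ at $t=-1$ is defined on $D_R$, where $R^2=(6-12c)L$, and satisfies \eqref{eq:chart} there. Its image consists of $r_N$-regular points, where $r_N>0$ depends only on the model.
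\end{prop}

\begin{proof}
Use $\Psi_1$ as a time-independent chart, with Euclidean coordinate $x$, and put $R'=R_1-\sqrt{R_1}$. By Lemma \ref{lem:stable}, $g(t)-\bar g(t)\to0$ uniformly with all derivatives on $D_{R'+1}\times[-5/2,-1/2]$. Together with Proposition \ref{prop:early}, this shows that all points of $D_{R'}\times[-5/2,-1]$ are regular at a fixed scale. At $t=-1$ this scale $r_N$ depends only on the model.

Along a Ricci flow, the Hessian of a solution of the heat equation solves the Lichnerowicz heat equation. So on $D_{R'}\times[-5/2,-1]$ we have
\[
(\partial_t-\Delta)|\na^2u|\le C_1|\na^2u|,\qquad|\na^2u|\lap1,
\]
where the second bound follows from $|u|\lap1$. Consider the barrier
\[
B=\delta^{1/2}\exp\Big(C_2\big(t+\tfrac52\big)+\frac{|x|^2}{b(t)}\Big),\qquad b(t)=20-5\big(t+\tfrac52\big)\in[12.5,20].
\]
For a large constant $C_2$,
\[
\frac{(\partial_t-\Delta)B}B\ge C_2+\frac{(5-4-o(1))|x|^2}{b(t)^2}-C(1+|x|)\ge C_1.
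\]
At $t=-5/2$ we have $|\na^2u|\lap B$ by Lemma \ref{lem:pointwise}. On $\{|x|=R'\}$ we have $1\lap B$, since $R'^2=(10-o(1))L$. By the maximum principle, $|\na^2u|\lap B$ throughout. Interior estimates then give
\begin{equation}\label{eq:hyper}
[\na^2u]_l\lap\delta^{1/2}e^{|x|^2/12}\quad\text{on }D_{R'-1}\times\{-1\}.
\end{equation}

Take $\Omega=\Psi_1(D_{\sqrt{6L}})$. On $\Omega\times[-5/2,-1]$ we have $|\partial_tu|=|\Delta u|\lap B\le C\delta^{1/50}$. Hence the map $U$ at time $-1$ satisfies $|U|^2=|x|^2+o(L)$ on $\Omega$. Recall that $U$ is the Euclidean coordinate of $\Psi$. So \eqref{eq:hyper} verifies the hypothesis of Lemma \ref{lem:chart}. Moreover $|U|>R$ on $\partial\Omega$, so $\Psi(D_\rho)$ misses $\partial\Omega$. Thus $\rho=R$.
\end{proof}

\section{The Lojasiewicz inequality and strong uniqueness}\label{sec:loja}

\subsection*{A uniform Lojasiewicz inequality}

For an integer $A$, we call $(M,g,f)$ \emph{$A$-cylindrical} if there is an embedding $\psi:D_A\to M$ with $[\psi^*g-\bar g]_A+[\psi^*f-\bar f]_A\le1/A$.

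\begin{thm}\label{thm:key}
For every $\gamma\in(0,\beta/2)$ there is $A_0=A_0(n,N,Y,\gamma)$ with the following property. Consider a based flow such that $(M,g(-3)/3,f(-3))$ is $A_0$-cylindrical and $\WW(3/4)-\WW(3)\le\delta^2$, where $0\le\delta\le1/A_0$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item One has $|\WW(1)-\Theta|\le\delta^{2\gamma}$.
\item Let $S\subset M$ be compact and connected, with $\nu_{-1}(S)\ge1/2$ and $f(\cdot,-1)\le\frac43\log(1/\delta)$ on $S$. Then every point of $S\times\{-1\}$ is $r_N$-regular.
\end{enumerate}
\end{thm}

\begin{proof}
The case $\delta=0$ follows from the case $\delta>0$. A sequence of counterexamples with $A_0\to\infty$ would satisfy \eqref{eq:pinch} and \eqref{eq:conv}. Choose $c\in(0,1/20)$ with $(1-2c)\beta>2\gamma$. Along a subsequence, Propositions \ref{prop:late} and \ref{prop:var} give (i) for large $i$.

The measure of $\Psi(D_R)$ tends to one, so $S$ meets this set. On its boundary, $f\ge(\frac32-3c)L-C>\frac43L$. Hence $S\subset\Psi(D_R)$, and (ii) also holds for large $i$. This is a contradiction.
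\end{proof}

\subsection*{Convergence of the modified Ricci flow}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:loja}]
The modified flow preserves its weighted measure $\nu$ and satisfies
\begin{equation}\label{eq:mrf}
\partial_sg^z=2\Phi,\qquad\partial_sf^z=\Tr\Phi,\qquad\Phi=\Phi(g^z,f^z).
\end{equation}
Convergence to a tangent flow is smooth on its regular part, for both the metrics and the potentials \cite[Section 5]{FL25a}. The modified flow of the model is stationary. So the hypothesis gives times $s_i\to\infty$ and embeddings $\psi_i$ of exhausting domains such that
\begin{equation}\label{eq:start}
\psi_i^*(g^z(s),f^z(s))\to(\bar g,\bar f)\quad\text{in }C^\infty_{\rm loc}(\bar M),\text{ uniformly for }s\in[s_i-\log3,s_i].
\end{equation}
Put
\[
E(s)=\Theta-\WW_z(e^{-s}),\qquad\delta(s)^2=E(s-\log3)-E(s+\log\tfrac43).
\]
By (A), $E$ is nonincreasing and bounded below, so $\delta(s)\to0$. We apply Theorem \ref{thm:key} to the flow rescaled by $e^s$. For large $s$ this is allowed whenever the modified flow is $A_0$-cylindrical at time $s-\log3$; we call such $s$ \emph{good}. The times $s_i$ are good for large $i$, so $E\searrow0$. For any fixed $l$ and $\ep'>0$, Theorem \ref{thm:key} and Lemma \ref{lem:pointwise} give, at all large good times,
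\begin{equation}\label{eq:good}
E(s)\le\delta(s)^{2\gamma},\qquad[\Phi(s)]_l\le\delta(s)^{1-\ep'}e^{f^z(s)/2}\quad\text{on }S.
\end{equation}
Here $S$ is any compact connected set with $\nu(S)\ge1/2$ on which $f^z(s)\le\frac43\log(1/\delta(s))$.

\emph{Step 1: summability.} Fix $\kappa'\in(0,\kappa)$, and put $\vartheta=1/\gamma-1$. As $\gamma\to\beta/2$, we have $1/\vartheta\to2\kappa+1$. So we may choose $\gamma$ close to $\beta/2$ and $\ep'>0$ small such that
\[
\frac{1-\ep'}{2\vartheta}-\frac{1+\ep'}2\ge\kappa'.
\]
Suppose that $a$ is large and that all times in $[a,b)$ are good. For $s$ in this interval, \eqref{eq:good} gives $E(s+1)^{1+\vartheta}\le E(s-2)-E(s+1)$. Hence $E(s+1)^{-\vartheta}\ge E(s-2)^{-\vartheta}+C^{-1}$, unless $E(s+1)=0$. It follows that $E(s)\le C(1+s-a)^{-1/\vartheta}$. Also $\delta(s)^2+\int_s^\infty\delta^2\le4E(s-2)$. By H\"older's inequality on dyadic intervals,
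\begin{equation}\label{eq:sum}
\delta(s)\le C(s-a)^{-\kappa'-1/2},\qquad\int_s^b\delta^{1-\ep'}\le C(s-a)^{-\kappa'}\qquad(a+2\le s<b),
\end{equation}
where $C$ is independent of $a$ and $b$. Since $\delta(s)\to0$, this implies that $\int_a^b\delta^{1-\ep'}\to0$ as $a\to\infty$, uniformly in $b$.

\emph{Step 2: all large times are good.} Fix an integer $A\ge A_0$ with $\bar\nu(D_A)>3/4$. For large $i$, let $b_i\in(s_i,\infty]$ be maximal such that
\[
e_i(s):=\sup_{D_A}\big([\psi_i^*g^z(s)-\bar g]_A+[\psi_i^*f^z(s)-\bar f]_A\big)\le1/A\quad\text{for }s\in[s_i-\log3,b_i).
\]
All times in $[s_i,b_i)$ are good, and \eqref{eq:good} applies to $S=\psi_i(D_A)$. By \eqref{eq:mrf}, \eqref{eq:start} and Step 1,
\begin{equation}\label{eq:trapped}
\sup_{[s_i,b_i)}e_i\le e_i(s_i)+C(A)\int_{s_i}^{b_i}\delta^{1-\ep'}\longrightarrow0.
\end{equation}
Hence $b_i=\infty$ for large $i$. So all large times are good, and \eqref{eq:sum} holds with $b=\infty$.

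For $\tau=\frac32e^{-s}$ we have $\delta(s)^2=\WW_z(\tau/2)-\WW_z(2\tau)$ and
\[
|\WW_z(\tau)-\Theta|\le E(s)+\delta(s)^2\le2\delta(s)^{2\gamma}.
\]
Since $\gamma$ can be taken arbitrarily close to $\beta/2$, Theorem \ref{thm:loja} follows.

\emph{Step 3: the embedding.} For each large $A$ and all large $i$, the same integration shows that $(g^z(s),f^z(s))$ converges in $C^A$ on $\psi_i(D_A)$ as $s\to\infty$. Denote the limit by $(g_\infty,f_\infty)$. By \eqref{eq:trapped}, $\psi_i^*(g_\infty,f_\infty)\to(\bar g,\bar f)$ in $C^A(D_A)$.

Fix $A$ and then a large index $i_0$. For all large $i$, the connected set $\psi_i(D_A)$ meets $\psi_{i_0}(D_{A+1})$, because both have measure greater than $1/2$. It misses $\psi_{i_0}(\partial D_{A+1})$, where $f_\infty$ is larger. So $\psi_i(D_A)\subset\psi_{i_0}(D_{A+1})$. By the Arzel\`a--Ascoli theorem, a subsequence of these almost isometries converges in $C^\infty_{\rm loc}$ to a map $\psi:\bar M\to M$ with $\psi^*(g_\infty,f_\infty)=(\bar g,\bar f)$. This map is a local diffeomorphism and a limit of embeddings, hence an embedding. By construction,
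\begin{equation}\label{eq:limit}
\psi^*(g^z(s),f^z(s))\to(\bar g,\bar f)\quad\text{in }C^\infty_{\rm loc}(\bar M)\text{ as }s\to\infty.
\end{equation}

\emph{Step 4: the rate.} Keep $\psi$ fixed. Given $l$ and $\ep$, apply Steps 1 and 2 with $\kappa'=\kappa-\ep/4$. Let $j$ be large. By \eqref{eq:limit}, there is a smallest $s_*\ge j$ such that
\[
[\psi^*g^z(s)-\bar g]_l+[\psi^*f^z(s)-\bar f]_l\le\tfrac12\quad\text{on }\Omega_j\times[s_*,\infty).
\]
Since $\kappa\le1$, we have $\frac43(\kappa'+\frac12)>2\kappa-\ep$. So for $s\ge s_*$, \eqref{eq:sum} gives
\[
f^z(s)\le(2\kappa-\ep)\log s+1\le\tfrac43\log(1/\delta(s))\quad\text{on }\psi(\Omega_j).
\]
Thus \eqref{eq:good} applies to $S=\psi(\Omega_j)$. Integrating \eqref{eq:mrf} from $s$ to $\infty$ and using \eqref{eq:sum}, we obtain
\[
[\psi^*g^z(s)-\bar g]_l+[\psi^*f^z(s)-\bar f]_l\le Ce^{\bar f/2}s^{-\kappa+\ep/4}\quad\text{on }\Omega_j\times[s_*,\infty),
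\]
with $C$ independent of $j$. The right side is at most $Cj^{-\ep/4}<1/2$, so $s_*=j$ by minimality. Finally, $Cs^{\ep/4}\le s^\ep$ for large $s$. This proves Theorem \ref{thm:main}.
\end{proof}

\end{document}
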